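\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\Ne}{N_{\mathrm e}}
\newcommand{\hl}{\widehat\ell}
\newcommand{\hN}{\widehat N}

\begin{document}

\title{Strategic Experimentation with Private Payoffs:\\ Tight Bounds for Mixed Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the amount of experimentation in a two-player exponential bandit game with public choices and private outcomes. Renault, Solan and Vieille showed that in pure reasonable equilibria it lies, up to a constant, between the socially optimal amount and twice that amount. Pure equilibria often fail to exist, and we show that both bounds fail for mixed ones. In every reasonable equilibrium, expected experimentation is at most $\max\{2,1/\delta\}$ times the social optimum, up to an additive term, where $\delta$ is the discount factor. This factor is tight for every $\delta$. The tight lower bound is the single-agent amount. We also obtain a tight tail bound, and show that over-experimentation becomes negligible when periods are short.
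\end{abstract}

\section{Introduction}

Firms that try out the same uncertain technology often see whether their rivals persist, but not what their rivals earn. Persistence is then ambiguous: it may reflect a success, or merely the hope of one. An unsuccessful firm can exploit this ambiguity and keep going, so that the others keep going too.

Renault, Solan and Vieille \cite{RSV}, henceforth RSV, study this form of encouragement in a discrete-time version of the exponential bandit model of \cite{KRC}. Two players alternate between them in choosing a safe or a risky arm. Choices are observed and outcomes are not. The solution concept is \emph{reasonable} sequential equilibrium, in which a player who picks the safe arm is believed to have failed so far. Let $\Ne$ be the number of experiments when the risky arm is bad, and let $N^*$ and $N^{**}$ be the numbers chosen by a single agent and by a planner. The main theorem of RSV states that
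\begin{equation}\label{rsv}
N^{**}-2\le \Ne\le 2N^{**}\qquad\text{in every \emph{pure} reasonable equilibrium.}
\end{equation}

The restriction to pure equilibria is severe. Reasonable equilibria always exist, but pure ones exist only if $N^{**}\le N^*+3$ (see Remark \ref{rem pure}). Thus (\ref{rsv}) is silent whenever free-riding would cost more than three experiments under public payoffs.

The present paper removes this restriction. Randomization adds a new force. If an unsuccessful player quits with positive probability, the fact that he stays is good news. Two players may therefore keep each other optimistic for a long time. Conversely, if he almost always quits, experimentation almost always stops, although it would go on in the rare event that he stays. We measure both effects. In every reasonable equilibrium, and for generic priors,
\[
N^*\le \E[\Ne]\le \max\{2,1/\delta\}\,(N^{**}+5).
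\]
The factor $\max\{2,1/\delta\}$ is the best possible for each discount factor $\delta$. The factor 2 of RSV thus survives in expectation if and only if $\delta\ge\frac12$. The lower bound, which is due to RSV, turns out to be the best possible as well: among patient players, randomization can undo the encouragement effect entirely.

Two further results describe the distribution of $\Ne$. Its support may be unbounded, but the probability that it exceeds $(1+t)N^{**}$ is essentially at most $1/t$, and this is tight. When periods are short, the expected excess of $\Ne$ over $N^{**}$ remains bounded while $N^{**}$ grows without bound.

Section \ref{sec model} presents the model, and Section \ref{sec inc} studies incentives at low beliefs. The results are stated in Section \ref{sec main} and proven in the Appendix. Section \ref{sec lit} reviews related work.

\section{Model}\label{sec model}

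\subsection{The game}

The model is that of RSV.\footnote{Results of RSV are numbered as in the arXiv version of December 2025.} The state $\theta\in\{G,B\}$ is good with prior probability $p_0\in(0,1)$. In each period player 1, and then player 2, picks an arm. The safe arm $S$ pays 0. The risky arm $R$ costs $c>0$. In state $G$ it delivers a prize $m$ with probability $\lambda\in(0,1)$, independently across uses, and in state $B$ it delivers nothing. We assume $g:=\lambda m-c>0$. Both players discount periods by $\delta\in(0,1)$. Each sees all past choices, but only his own outcomes. A use of $R$ is an \emph{experiment}, and a player is \emph{successful} once he has received a prize.

We write $x:=1-\lambda$ and $\Delta:=\ln(1/x)\ge\lambda$. A belief $p$ is represented by its normalized odds $\frac{pg}{(1-p)c}$, and $\ell_0$ denotes the odds of the prior. After $n$ observed failures the odds are $y_n:=\ell_0x^n$. The game depends only on $(\delta,\lambda,\ell_0)$.

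\subsection{Cut-offs}

Set $\eta:=\frac{\delta\lambda}{1-\delta}$ and $\kappa:=\delta x\eta$. In terms of odds, the single-agent cut-off $p^*$, the encouragement cut-off $\widehat p$ of RSV, and the planner's cut-off $p^{**}$ are given by
\[
\frac1{\ell^*}=1+\eta,\qquad \frac1{\hl}=1+\eta+\kappa,\qquad \frac1{\ell^{**}}=1+\eta+\frac{\eta}{\sqrt\delta}.
\]
Hence $\ell^{**}<\hl<\ell^*<1$. We let $N^*\le\hN\le N^{**}$ be the first integers $n$ at which $y_n$ is strictly below $\ell^*$, $\hl$ and $\ell^{**}$, respectively. We assume throughout that $\ell_0>\ell^*$, and we also use
\[
u_n:=y_n/\hl,\qquad \xi:=1-\delta x,\qquad \mu:=\xi\hl.
\]
Since $\xi\ell^*=1-\delta$, one has $\mu\le1-\delta$.

\subsection{Reasonable sequential equilibria}

A successful player picks $R$ forever. A profile is therefore a map $\sigma:H\to[0,1]$, where $H$ is the set of finite sequences of choices and $\sigma(h)$ is the probability that the active player, if unsuccessful, picks $R$ at $h$. The \emph{level} $n(h)$ of $h$ is the number of experiments along $h$.

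Let $z_i(h)\in[0,\infty]$ be the odds that player $i$ is successful, given $h$ and $\theta=G$. We call it the \emph{stock} of player $i$. Each profile has a unique consistent system of reasonable beliefs, obtained by letting only unsuccessful players tremble \cite[Lemma 1]{RSV}. Under these beliefs stocks start at 0, and when $i$ is active at $h$,
\begin{equation}\label{stock}
z_i(hS)=0,\qquad z_i(hR)=\frac1x\left(\frac{z_i(h)}{\sigma(h)}+\lambda\right),
\end{equation}
while the other stock is unchanged. Here $0/0=0$, and $z/0=\infty$ for $z>0$. If player $i$ is unsuccessful and $j$ is the other player, the odds held by $i$ are $y_{n(h)}(1+z_j(h))$.

We say that $\sigma$ is \emph{rational at} $h$ if the active player cannot gain by changing $\sigma(h)$ alone, given these beliefs. By the one-shot deviation principle, $\sigma$ is a \emph{reasonable sequential equilibrium} (reasonable SE) if and only if it is rational at every $h$.

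The symbols $\prob$ and $\E$ always refer to the play induced by $\sigma$ \emph{conditional on $\theta=B$}, and $\Ne$ is the total number of experiments.

\section{Incentives below the encouragement cut-off}\label{sec inc}

\subsection{A payoff index}

Fix a history $h$ at which an unsuccessful player $i$ is active. We abbreviate
\[
y=y_{n(h)},\qquad u=u_{n(h)},\qquad z=z_j(h),\qquad w=w(h)=yz,
\]
so that his odds are $y+w$. If $w=\infty$, he is sure that $j$ is successful and picks $R$ forever. Assume that $w<\infty$. Player $i$ distinguishes three events: $\theta=B$; $\theta=G$ and $j$ is unsuccessful; $j$ is successful. Let $\rho_0,\rho_1,\rho_2\in[0,1]$ be the expected discounted frequencies with which he will use $R$ in these events. His continuation payoff is proportional to $V:=(-\rho_0+y\rho_1+w\rho_2)/(1-\delta)$. We work with the index
\[
L:=V-\frac w{1-\delta}=\frac{-\rho_0+y\rho_1-w(1-\rho_2)}{1-\delta}.
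\]
Let $L(h)$ be its value under $\sigma$. Let $L_R(h)$ and $L_S(h)$ be its values when $i$ picks $R$ or $S$ at $h$ and then follows $\sigma$. From the definition,
\begin{equation}\label{crude}
L_R(h)\le\frac y{1-\delta}-1,\qquad L_S(h)\le\frac{\delta y}{1-\delta}-w.
\end{equation}
Picking $R$ forever yields the index $\frac{y-1}{1-\delta}$. When $w=0$, picking $S$ forever yields 0.

Set $\beta=\sigma(hR)$ and $\beta'=\sigma(hS)$. By (\ref{stock}),
\begin{equation}\label{wrec}
w(hRR)=x\left(\frac w\beta+\lambda y\right),\qquad w(hSR)=\frac w{\beta'}+\lambda y,\qquad w(hRS)=w(hSS)=0.
\end{equation}
In the units of $V$, an experiment brings $y+w-1$ at once and $\eta(y+w)$ through a success of $i$. The value of $V$ at the next decision of $i$ is weighted by $\delta$ times the probability of that decision node in state $B$. Substituting (\ref{wrec}) gives
\begin{align}
L_R(h)&=(1+\eta)y-1+\beta\bigl[\eta xy+\delta L(hRR)\bigr]+(1-\beta)\delta L(hRS),\label{LR}\\
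L_S(h)&=-w+\beta'\bigl[\eta y+\delta L(hSR)\bigr]+(1-\beta')\delta L(hSS).\label{LS}
\end{align}
If $\beta=0$, the history $hRR$ can arise only if $j$ is successful. It then contributes $\delta xw/(1-\delta)$ to $V$, and (\ref{LR}) holds with the bracketed term omitted. The same applies to $\beta'=0$.

\subsection{Two lemmas}

From level $\hN$ on, a single choice of $S$ ends all experimentation by unsuccessful players.

\begin{lemma}\label{lem end}
Assume that $n(h)\ge\hN$, that $w<\infty$, and that $\sigma$ is rational at $h$ and at all its extensions. Then $L_R(h)\le u-1<0$ and $L_S(h)=-w$. If $w=0$, then $\sigma(hS^k)=0$ for all $k\ge0$.
\end{lemma}

A player who experiments at such a level must be compensated by the chance that the other one is successful. The next lemma shows that the required stock is higher when the other player is expected to stay longer, since disclosure is then delayed.

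\begin{lemma}\label{lem inc}
Let $\sigma$ be a reasonable SE, and let $h$ be such that $n(h)\ge\hN$ and $\sigma(h)>0$. Set $\pi_0=1$ and $\pi_k=\sigma(hR)\sigma(hR^3)\cdots\sigma(hR^{2k-1})$.
\begin{itemize}
\item[(i)] One has $z\ge\left(\frac1u-1\right)\sum_{k\ge0}\delta^k\pi_k$.
\item[(ii)] If moreover $\sigma(hR)>0$ and $\sigma(hRR)<1$, then $\mu z\ge\frac1u-1$.
\end{itemize}
\end{lemma}

Keeping only the term $k=0$ in (i), we recover the fact that no player experiments when his belief is below $\widehat p$ \cite[Theorem 2]{RSV}. That is, at every level,
\begin{equation}\label{cutoff}
\sigma(h)>0\ \Longrightarrow\ u(1+z)\ge1.
\end{equation}
The remaining terms are what yields the factor $1/\delta$.

\section{Main results}\label{sec main}

\subsection{Statements}

\begin{theorem}\label{th mean}
In every reasonable SE,
\[
\E[\Ne]\le\max\{2,1/\delta\}\,(N^{**}+5).
\]
\end{theorem}

On the other side, if $y_n\neq\ell^*$ for all $n$, then $\prob(\Ne\ge N^*)=1$ in every Nash equilibrium \cite[Theorem 1]{RSV}. Our second result replaces the sure bound $\Ne\le2N^{**}$ by a tail bound.

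\begin{theorem}\label{th tail}
In every reasonable SE, and for every integer $k\ge N^{**}$,
\[
\prob(\Ne\ge N^{**}+k+2)\le\frac{x^{-N^{**}}-1}{x^{-k}-1}\le\frac{N^{**}}k.
\]
\end{theorem}

All three bounds are tight.\footnote{We do not use Theorem 3 of RSV, nor the example with $\delta=\frac12$ and $\lambda=\frac1n$ that they draw from it. In the arXiv version, its proof relies on an inequality $\widehat p_n\le p^*_n$ that fails for these parameters when $n$ is large. The profile in that example then violates Lemma \ref{lem inc}(ii) at $(RR)^{n-1}$.}

\begin{theorem}\label{th tight}
\begin{itemize}
\item[(a)] For every $\delta$ there is a constant $\Gamma_\delta$ with the following property. There are values of $(\lambda,p_0)$ with $N^{**}$ arbitrarily large, and reasonable SEs, such that
\[
\E[\Ne]\ge\max\{2,1/\delta\}\,N^{**}-\Gamma_\delta.
\]
\item[(b)] For every $t\ge1$ and $\varepsilon>0$, there are parameters with $N^{**}$ arbitrarily large, and reasonable SEs, such that $\prob(\Ne>(1+t)N^{**})\ge\frac1t-\varepsilon$.
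\item[(c)] Fix $\lambda$ and an integer $N\ge1$. For every $\delta$ close to 1, one can choose a prior with $N^*=N$ and $N^{**}\ge N-1+\frac{\ln2}\Delta$, and a reasonable SE, so that $\prob(\Ne=N)\to1$ and $\E[\Ne]\to N$ as $\delta\to1$.
\end{itemize}
\end{theorem}

By (a), no multiple of $N^{**}$ bounds $\E[\Ne]$ uniformly in $\delta$. By (c) with $\lambda$ small, $N^{**}-\E[\Ne]$ can be arbitrarily large and $\E[\Ne]/N^{**}$ arbitrarily small. Patience is needed for this, because $N^{**}-N^*\le1+\frac{\sqrt\delta}{1-\delta}$ for all parameters. We make no claim that the additive constants in Theorems \ref{th mean} and \ref{th tail} are optimal.

\begin{remark}\label{rem pure}
Part (c) is compatible with (\ref{rsv}), because pure equilibria do not exist there when $\lambda$ is small. By \cite[Proposition 5]{RSV}, there is no pure reasonable SE when the prior odds lie in $(\hl/x,\ell^*)$. The continuation game after $R^{N^*}SS$ is a copy of the game with prior odds $y_{N^*}<\ell^*$. A pure reasonable SE thus requires $y_{N^*+1}\le\hl$. Since $x^2\hl<\ell^{**}$ \cite[Lemma 2]{RSV}, it requires $N^{**}\le N^*+3$.
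\end{remark}

Our last result shows that over-experimentation is tied to long periods.

\begin{theorem}\label{th short}
In every reasonable SE,
\[
\E\bigl[(\Ne-N^{**}-2)^+\bigr]\le\frac{2(1-\delta x)\,\ell_0}{\lambda\,x^{3/2}}.
\]
\end{theorem}

Periods become short when $\lambda\to0$ with $\delta=e^{-r\lambda}$, for fixed $r$ and $\ell_0$. Then $N^{**}$ is of order $1/\lambda$, while the bound converges to $2(1+r)\ell_0$. Hence $\limsup\E[\Ne]/N^{**}\le1$, uniformly over equilibria. We leave open how far below 1 this ratio can be for a fixed $r$.

\subsection{Proof sketches}

The factor $1/\delta$ has a simple heuristic explanation when $\lambda N^{**}$ is small. Each experiment adds about $\lambda$ to the sum of the stocks, and randomization only moves stock across histories. The expected stock left when experimentation stops is thus at most about $\lambda\E[\Ne]$. By Lemma \ref{lem inc}(ii), stopping as late as level $n$ requires a stock of about $\lambda(n-N^{**})/(1-\delta)$. Comparing the two gives $\delta\E[\Ne]\lesssim N^{**}$.

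The proof of Theorem \ref{th mean} covers all parameters at once. Lemma \ref{lem inc}(i) turns into a differential inequality for each player's probability of staying. It implies that the last run of experiments has an expected length at most logarithmic in the stocks. Theorems \ref{th tail} and \ref{th short} follow from supermartingale inequalities.

For $\delta<\frac12$, the extreme case is a war of attrition. With a suitably chosen prior, both players experiment for sure for a while, and from then on each quits at the rate that keeps the other indifferent. For Theorem \ref{th tight}(c), we cap the probability of experimenting whenever beliefs are below $p^*$ and stocks are small. We take an equilibrium of the capped game and show that no cap binds.

\section{Related literature}\label{sec lit}

Strategic experimentation with public outcomes goes back to \cite{BH} and \cite{KRC}. In discrete time and with conclusive news, it stops at the single-agent cut-off \cite{HRS}. The limit of short periods is analyzed in \cite{HKR}. Theorem \ref{th tight}(c) shows that this outcome can reappear, approximately, with private outcomes.

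The model, the equilibrium concept, the cut-off $\widehat p$ and property (\ref{cutoff}) are taken from RSV. Their proof of (\ref{cutoff}) already weighs the cost of delaying disclosure, and Lemma \ref{lem inc} is a quantitative form of that idea. They also give an example of a mixed equilibrium with up to three experiments. The idea that private outcomes sustain experimentation through delayed disclosure appears earlier in \cite{HRS}, where cheap talk is allowed.

With private outcomes and irreversible exit, \cite{RSV07} shows that equilibria are in cut-off strategies. In the exit game of \cite{MV}, players randomize so that the good news of others staying offsets their own failures. Our war of attrition uses the same mechanism, with the difference that exit is reversible here and becomes final only in equilibrium. Reversible choices are also studied in \cite{Nar}, which looks at equilibria with deterministic stopping dates, and in \cite{BP}, which compares competing, neutral and cooperating players.

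\appendix

\section{The proofs for Section \ref{sec inc}}

\subsection{Proof of Lemma \ref{lem end}}

We consider only $h$ and its extensions with finite $w$. Let $(P_n)$ be the statement that $L_R<0$ at all such histories of level $n$. Let $(Q_n)$ be the stronger statement that $L_R\le-\lambda y_n/x$ there. By (\ref{crude}), both hold for large $n$.

Assume $(P_n)$. At a history of level $n$ with $w=0$, the active player can secure 0, so he picks $S$. The next history again has level $n$ and $w=0$. Hence $S$ is played forever and $L=0$. By (\ref{LS}), $L_S=-w$ at every history of level $n$.

Assume now $(P_{n+1})$ and $(Q_{n+2})$, and let $h'$ have level $n$. Then $L(h'RS)=0$. If $\beta=\sigma(h'R)>0$, then by (\ref{wrec}),
\[
L(h'RR)=\max\{-w(h'RR),L_R(h'RR)\}\le-\lambda xy_n.
\]
Since $x(\eta-\delta\lambda)=\kappa$, (\ref{LR}) yields $L_R(h')\le(1+\eta+\beta\kappa)y_n-1\le u_n-1$. This gives $(P_n)$ if $n\ge\hN$. It gives $(Q_n)$ if $n\ge\hN+2$, because then $y_n\le u_n\le x^2$ and $\lambda x\le1-x^2$. Downward induction on $n$ completes the proof.

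\subsection{Proof of Lemma \ref{lem inc}}

We may assume that $w<\infty$. Let $A:=L_R-L_S$ be the advantage of $R$. At levels $\hN$ and above, Lemma \ref{lem end} gives $A=L_R+w$ and $L=A^+-w$. By (\ref{wrec}) and (\ref{LR}),
\begin{equation}\label{adv}
A(h)=\begin{cases}(1+\eta+\beta\kappa)y-1+\xi w+\delta\beta A^+(hRR)&\text{if }\beta>0,\\ (1+\eta)y-1+w&\text{if }\beta=0.\end{cases}
\end{equation}
Set $\Sigma(h):=\sum_k\delta^k\pi_k\in[1,\frac1{1-\delta}]$ and $F(h):=uz-(1-u)\Sigma(h)$. Note that $w\le uz$, that $\xi w=\mu uz$, and that $\Sigma(h)=1+\delta\beta\Sigma(hRR)$. We show that $A(h)\ge0$ implies $A(h)\le F(h)$. This proves (i).

\smallskip\noindent\textbf{Case 1:} $\beta=0$. Then $\Sigma(h)=1$, and $A(h)\le u-1+w\le F(h)$.

\smallskip\noindent\textbf{Case 2:} $\beta>0$ and $A(hRR)\le0$. Then $0\le A(h)\le\mu uz-(1-u)$, which proves (ii). Since $1/\mu\ge\Sigma(h)\ge1$, we also get $A(h)\le A(h)/\mu\le F(h)$.

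\smallskip\noindent\textbf{Case 3:} $\beta>0$ and $A(hRR)>0$. By (\ref{wrec}), and since $\lambda x\le1-x^2$,
\[
\beta F(hRR)=xuz+\beta\lambda xu-\beta(1-x^2u)\Sigma(hRR)\le xuz-\beta(1-u)\Sigma(hRR).
\]
As $\mu+\delta x\le1$, it follows that $\mu uz-(1-u)+\delta\beta F(hRR)\le F(h)$. By (\ref{adv}),
\[
(A-F)(h)\le\delta\beta\,(A-F)(hRR).
\]
We iterate this inequality. If we reach Case 1 or Case 2, we are done. Otherwise the conclusion follows in the limit, because $A-F\le L_R+\Sigma\le\frac1{1-\delta}$.

\section{Proof of Theorem \ref{th mean}}

\subsection{Supermartingales}

Let $n_i(h)$ be the number of experiments of player $i$ along $h$. Set
\[
M_i:=x^{n_i}(1+z_i),\qquad M:=M_1M_2.
\]
Stocks are finite $\prob$-a.s. Suppose that $i$ is active and let $\alpha=\sigma(h)$. By (\ref{stock}), $M_i$ moves to $x^{n_i}(1+z_i/\alpha)$ with probability $\alpha$, and to $x^{n_i}$ otherwise, while $M_j$ does not move. So $M_i$ and $M$ are preserved in expectation if $\alpha>0$, and do not increase if $\alpha=0$. All three processes are positive supermartingales that start at 1.

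For $K\ge1$, let $h^K$ be the first history of level $K$ along the play. Let $Z^K:=(1+z_1(h^K))(1+z_2(h^K))$, with $Z^K:=1$ if level $K$ is never reached. The limit of $M$ stopped at $h^K$ is at least $x^KZ^K$. Hence
\begin{equation}\label{EZ}
\E[Z^K]\le x^{-K}.
\end{equation}

\subsection{A differential inequality}

\begin{lemma}\label{lem ode}
Let $\nu\in[\frac12,1)$, $C=\frac\nu{1-\nu}$ and $\zeta>0$. Let $f:(0,\infty)\to[0,1]$ be measurable, and set $Q(s)=\zeta+\int_0^se^{-t}f(t)\,dt$. If $2\sinh(s)f(s)\le\nu Q(s)$ for all $s$, then $\int_0^\infty f^2\le C\ln(1+\zeta)$.
\end{lemma}

\begin{proof}
Let $s_0>0$ solve $2\sinh s_0=\nu(\zeta+1-e^{-s_0})$, so that $\nu Q(s_0)\le2\sinh s_0$. Set $v(s)=1-e^{-2s}$ and $v_0=v(s_0)$. The definition of $s_0$ reads
\begin{equation}\label{s0}
1+\zeta=e^{s_0}(1+v_0/C).
\end{equation}
Almost everywhere, $\frac{Q'}Q\le\frac{\nu e^{-s}}{2\sinh s}=\frac\nu2\frac{v'}v$. Hence, for $s\ge s_0$, one has $Q(s)\le Q(s_0)(v/v_0)^{\nu/2}$, and therefore $f(s)\le e^{s_0-s}(v_0/v)^{1-\nu/2}$. Integrating in the variable $v$, and using $1-\nu\le\frac12$,
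\[
\int_{s_0}^\infty f^2\le\frac{v_0(1-v_0^{1-\nu})}{2(1-\nu)(1-v_0)}\le\frac{(C+1)v_0}{2(1+\sqrt{v_0})}\le\frac{(C-1)v_0}2+\frac{v_0}{1+v_0/C}.
\]
The right-hand side is at most $(C-1)s_0+C\ln(1+v_0/C)$. Adding $\int_0^{s_0}f^2\le s_0$ and using (\ref{s0}) gives the result.
\end{proof}

\subsection{The last run of experiments}

Set $K=\hN+1$, $\gamma=\min\{\delta,\frac12\}$, $\nu=1-\gamma$ and $C=\nu/\gamma\ge1$. Condition on $h^K$, and let $i$ be the player active there. By Lemma \ref{lem end}, $\Ne=K+\tau$, where $\tau$ is the number of consecutive $R$'s that follow $h^K$. Set
\[
\alpha_t=\sigma(h^KR^t),\qquad a_k=\alpha_0\alpha_2\cdots\alpha_{2k-2},\qquad b_k=\alpha_1\alpha_3\cdots\alpha_{2k-1}.
\]
Let $J=\{k\ge1:a_{k+1}b_k>0\}$, which is an initial segment of the positive integers. Then
\begin{equation}\label{tau}
\E[\tau\mid h^K]=a_1+a_1b_1+\sum_{k\ge1}(a_{k+1}b_k+a_{k+1}b_{k+1})\le2+2\sum_{k\in J}a_kb_k.
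\end{equation}

Fix $k\in J$. At $h=h^KR^{2k-1}$, player $j$ experiments with positive probability, $u\le x^{2k}$, and $\pi_l=a_{k+l}/a_k$. By (\ref{stock}), $x^ka_kz_i(h)=z_i(h^K)+\lambda\sum_{l=1}^kx^{l-1}a_l$. Lemma \ref{lem inc}(i) thus gives
\begin{equation}\label{con}
(x^{-k}-x^k)\sum_{l\ge0}\delta^la_{k+l}\le z_i(h^K)+\lambda\sum_{l=1}^kx^{l-1}a_l.
\end{equation}
The same argument at $h^KR^{2k}$ gives (\ref{con}) for $(b_k)$ and $z_j(h^K)$.

Define $\bar a_k=\nu\sum_{l\ge0}\gamma^la_{k+l}\le a_k$, and define $\bar b_k$ likewise. Since $a_k-\bar a_k=(\bar a_k-\bar a_{k+1})/C$, one has $\sum_k(a_k-\bar a_k)\le1/C\le1$. With $\zeta=z_i(h^K)+\lambda/C$, and since $\gamma\le\delta$, (\ref{con}) implies
\begin{equation}\label{con2}
(x^{-k}-x^k)\bar a_k\le\nu\Bigl(\zeta+\lambda\sum_{l=1}^kx^{l-1}\bar a_l\Bigr)\qquad(k\in J).
\end{equation}
Let $f=\bar a_k$ on $((k-1)\Delta,k\Delta]$ for $k\in J$, and $f=0$ elsewhere. In the notation of Lemma \ref{lem ode}, the right-hand side of (\ref{con2}) is $\nu Q(k\Delta)$. For $s$ in the $k$-th interval,
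\[
\nu Q(s)\ge\nu Q(k\Delta)-\bar a_k(e^{-s}-x^k)\ge\bar a_k(x^{-k}-e^{-s})\ge2\sinh(s)f(s).
\]
Lemma \ref{lem ode} therefore applies, and
\[
\sum_{k\in J}\bar a_k^2\le\frac C\Delta\ln(1+\zeta)\le\frac C\Delta\ln\bigl(1+z_i(h^K)\bigr)+1.
\]
The analogous bound holds for $\bar b$. Moreover,
\[
2a_kb_k\le\bar a_k^2+\bar b_k^2+2(a_k-\bar a_k)+2(b_k-\bar b_k).
\]
By (\ref{tau}), we obtain $\E[\tau\mid h^K]\le8+\frac C\Delta\ln Z^K$. By (\ref{EZ}) and Jensen's inequality, $\E[\ln Z^K]\le K\Delta$. Hence
\[
\E[\Ne]\le K+8+CK=\frac{\hN+1}\gamma+8\le\frac{N^{**}+5}\gamma.
\]

\section{Proof of Theorem \ref{th tail}}

Set $\Phi=(u_0M-1)^+$, and note that $u_0M(h)=u(1+z_1)(1+z_2)$. If $\sigma(h)>0$, then by (\ref{cutoff}), $u_0M\ge1$ at $h$, at $hR$ and at $hS$. So $\Phi$ is preserved in expectation. If $\sigma(h)=0$, then $\Phi$ does not increase. Thus $\Phi$ is a nonnegative supermartingale that starts at $u_0-1$.

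Let $n=N^{**}+k$, and suppose that $\Ne\ge n+2$. Let $h$ be the history at which experiment number $n+2$ is made, by player $i$. By (\ref{cutoff}), $1+z_j(h)\ge1/u_{n+1}>1$. Hence $h=h'R$, where $h'$ has level $n$. By (\ref{cutoff}) at $h'$, one has $1+z_i(h)=1+z_i(h')\ge1/u_n$. Therefore $\Phi(h)\ge1/u_n-1$. The maximal inequality for nonnegative supermartingales gives
\[
\prob(\Ne\ge n+2)\le\frac{u_0-1}{1/u_n-1}.
\]
Since $u_{N^{**}}<1$, one has $u_0<x^{-N^{**}}$ and $1/u_n>x^{-k}$, which yields the first inequality. The second one holds because $s\mapsto x^{-s}-1$ is convex and vanishes at 0.

\section{Proof of Theorem \ref{th tight}}

\subsection{Constrained equilibria}

\begin{lemma}\label{lem fix}
For each $h$, let $I_h(\sigma)\subseteq[0,1]$ be a nonempty closed interval whose endpoints are continuous in $\sigma\in[0,1]^H$. There is a profile $\sigma$ such that, at every $h$, $\sigma(h)$ is a best choice in $I_h(\sigma)$ for the active player, given that $\sigma$ is followed afterwards.
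\end{lemma}

\begin{proof}
By (\ref{stock}), each stock $z_i(h)$ is either zero for all $\sigma$ or positive for all $\sigma$. By induction, it is a continuous function of $\sigma$ with values in $[0,\infty]$. So the probabilities of the three events of Section \ref{sec inc} are continuous in $\sigma$. By discounting, so are the payoffs conditional on these events. The correspondence of constrained best choices thus has a closed graph and nonempty convex values. It has a fixed point by \cite{Gl}.
\end{proof}

In the constructions below, a player is unconstrained whenever $w=\infty$. He then picks $R$ forever, so (\ref{LR}) and (\ref{LS}) remain valid.

\subsection{The factor 2}

Fix $\lambda=\frac12$ and any reasonable SE. One exists by Lemma \ref{lem fix}. Since $L_R\ge\frac{y-1}{1-\delta}$, (\ref{crude}) shows that $R$ is strictly optimal whenever $y+w>\frac1{1-\delta}$. As long as both players have experimented for sure, the odds of the player active at $R^t$ are $\ell_0x^{\lfloor t/2\rfloor}$. Hence $\Ne\ge\frac2\Delta\ln((1-\delta)\ell_0)$. On the other hand, $N^{**}\le1+\frac1\Delta\ln(\ell_0/\ell^{**})$. So $2N^{**}-\Ne$ is bounded above by a constant that depends only on $\delta$. Letting $p_0\to1$ proves (a) for $\delta\ge\frac12$.

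\subsection{A war of attrition}

Fix $\delta$ and a large even integer $T$. We choose the prior and the probabilities $\beta_t=\sigma(R^t)$ so that the players experiment for sure before $R^T$, and are indifferent from then on.

\paragraph{Construction.} Given $(\beta_t)_{t>T}$ in $[0,1]$, define $\ell_0$ by
\begin{equation}\label{prior}
\ell_0x^T\bigl[1+\eta+\kappa\beta_{T+1}+\xi(x^{-T/2}-1)\bigr]=1.
\end{equation}
Set $d_t=1-(1+\eta)y_t$, which is positive for $t\ge T$. Consider the system
\begin{equation}\label{beta}
\frac1{\beta_{t+1}}=1+\frac{\lambda+\lambda xy_t(\eta+\delta x)+\kappa xy_t(1-x\beta_{t+3})}{xd_t}\qquad(t\ge T).
\end{equation}
Together, (\ref{prior}) and (\ref{beta}) define a continuous map from the product of the intervals $[0,1]$ into itself. We fix one of its fixed points. All its coordinates lie in $(0,1)$. Define
\[
w_t=y_t(x^{-\lceil t/2\rceil}-1)\quad(t\le T),\qquad \xi w_t=d_t-\kappa y_t\beta_{t+1}\quad(t\ge T).
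\]
The two definitions agree at $T$, by (\ref{prior}). Since $d_{t+2}-xd_t=\lambda+\lambda x(1+\eta)y_t$, equation (\ref{beta}) is equivalent to
\begin{equation}\label{bayes}
w_{t+2}=x\left(w_t/\beta_{t+1}+\lambda y_t\right).
\end{equation}
Set $\beta_t=1$ for $t<T$, and define $\beta_T$ by (\ref{bayes}) with $t=T-1$. We check below that $\beta_T\in(0,1)$. By (\ref{wrec}), it then follows that $w(R^t)=w_t$ for all $t$. Let $\sigma$ be given by Lemma \ref{lem fix}, with $I_{R^t}=\{\beta_t\}$ for all $t\ge0$ and no other constraint.

\paragraph{Estimates.} Let $\lambda\to0$ along a sequence on which every $\beta_t$, $t>T$, converges. The estimates in this paragraph concern the limits, and the constants in $O(\cdot)$ depend only on $\delta$. By (\ref{prior}), $(\ell_0-1)/\lambda$ converges to some $\chi=\frac{1+\delta}2T+O(1)$. Both $\hN$ and $N^{**}$ equal $\chi+O(1)$, so they are below $T$. Moreover,
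\[
\frac{d_t}\lambda\to D_t:=t-\frac{1+\delta}2T+\frac{\delta^2\beta_{T+1}}{1-\delta}.
\]
In the limit, (\ref{beta}) reads $\frac1{\beta_{t+1}}=1+\frac1{D_t}\bigl(1+\delta+\frac{\delta^2}{1-\delta}(1-\beta_{t+3})\bigr)$. So $1-\beta_t=O(1/T)$ uniformly in $t>T$. Consequently, for some $s=1+\delta+O(1/T)$,
\begin{equation}\label{haz}
1/\beta_{t+1}\le1+s/D_t\qquad(t\ge T).
\end{equation}
Both $w_{T-1}/\lambda$ and $w_T/\lambda$ converge to $T/2$, and $(w_{T+1}-w_T)/\lambda$ converges to $\frac1{1-\delta}+O(1/T)$. Hence
\[
\beta_T\to\frac{T/2}{T/2+\frac\delta{1-\delta}+O(1/T)}.
\]
For large $T$, this limit lies in $(0,1)$ and equals $1-O(1/T)$.

\paragraph{Sequential rationality.} We take $T$ large and then $\lambda$ small. Only the histories $R^t$ need to be checked.

Let $t\ge\hN$. Lemma \ref{lem end} applies to $R^tS$ and to $R^{t+1}S$. So $L_S(R^t)=-w_t$, and as in (\ref{adv}) the advantage $A_t$ of $R$ at $R^t$ satisfies
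\[
A_t=\Lambda_t+\delta\beta_{t+1}\beta_{t+2}A_{t+2},\qquad\text{where }\Lambda_t:=\xi w_t-d_t+\kappa y_t\beta_{t+1}.
\]
For $t\ge T$ one has $\Lambda_t=0$. Since $(A_t)$ is bounded, $A_t=0$, and randomizing is optimal. For $\hN\le t<T$,
\[
\frac{\Lambda_t}\lambda=\frac{\Lambda_t-\Lambda_T}\lambda\to(T-t)-(1-\delta)\left(\frac T2-\left\lceil\frac t2\right\rceil\right)+O(1/T)>0.
\]
Hence $A_t>0$, by backward induction.

For $t<\hN$ we continue the backward induction, with $y=y_t$. Since $\sigma$ is rational at all later histories, $L_R\ge\frac{y-1}{1-\delta}$. Iterating (\ref{LR}) and (\ref{LS}) shows that $L\le\frac{(y-1)^++2\eta y}{1-\delta}$ at all later histories. Since $y\ge\hl\ge1-2\eta$, one has $(y-1)^+\le y-1+2\eta$. By (\ref{LS}),
\[
L_R-L_S\ge y+w_t-1-\frac{2\eta(1+y)}{1-\delta}.
\]
As $y+w_t=\ell_0x^{\lfloor t/2\rfloor}$, the right-hand side divided by $\lambda$ has a limit of at least $\chi/2-O(1)>0$. Thus $\sigma$ is a reasonable SE.

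\paragraph{The number of experiments.} One has $\Ne\ge T$ and $\prob(\Ne>T+k)=\beta_T\cdots\beta_{T+k}$. Set $D=\frac{1-\delta}2T-1\le D_T-1$. By (\ref{haz}), in the limit $\lambda\to0$,
\begin{equation}\label{surv}
\prob(\Ne>T+k)\ge\beta_T\exp\Bigl(-\sum_{l=1}^k\frac s{D+l}\Bigr)\ge\beta_T\left(\frac D{D+k}\right)^s.
\end{equation}
Summing over $k\ge0$ and using Fatou's lemma,
\[
\liminf_{\lambda\to0}\E[\Ne]\ge T+\frac{\beta_TD}{s-1}=\frac{1+\delta}{2\delta}T-O(1)=\frac{N^{**}}\delta-O(1).
\]
This proves (a) for $\delta<\frac12$. For (b), take $k=\lfloor(1+t)N^{**}\rfloor-T$. As $T\to\infty$, the right-hand side of (\ref{surv}) converges to $\bigl(\frac{1-\delta}{(1+\delta)t}\bigr)^{1+\delta}$. This is arbitrarily close to $1/t$ when $\delta$ is small.

\subsection{Stopping at the single-agent cut-off}

Fix $\lambda$ and $N$, and choose the prior so that $y_N=\sqrt x\,\ell^*$. Then $N^*=N$. As $\delta\to1$, one has $\ell_0\to0$ and $\ell^*/\ell^{**}\to2$. So, for $\delta$ close to 1, $N^{**}$ is bounded and is at least $N-1+\frac{\ln2}\Delta$.

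\paragraph{The caps.} Fix $K>N$ with $x^{K-N}\le\frac14$. Since $\hl\ge\ell^*/2$, one has $u_K\le\frac12$. Set
\[
\epsilon=1-\sqrt x,\qquad q=\frac{\lambda\epsilon}{12},\qquad\omega_n=\frac\epsilon{8K}\,q^{K-n}\quad(N\le n\le K).
\]
These numbers do not depend on $\delta$. Take $\delta$ so close to 1 that $\ell_0\le\omega_N$ and $(1-\delta)K\le1$.

At a history with active player $i$, write $w'=yz_i$ for the counterpart of $w$ built from his own stock. At levels $n=N,\dots,K-1$, we impose the cap
\[
\sigma(h)\le\bar\alpha(h):=\min\left\{1,\ \frac{w'}{\omega_n}+\left(\frac w{\omega_n}-1\right)^+\right\}.
\]
Other levels are unconstrained. Let $\sigma$ be given by Lemma \ref{lem fix}. At each level $n=N,\dots,K$,
\begin{equation}\label{cap}
w\le\omega_n\ \Longrightarrow\ \sigma(h)\le w'/\omega_n.
\end{equation}
At level $K$, this holds because Lemma \ref{lem end} gives $L_R\le-\frac12<-w=L_S$. In particular, at these levels $S$ is played forever after $SS$, and $L(hSS)=0$.

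\paragraph{No cap binds.} We prove by downward induction on $n=K,\dots,N$ that, at every history of level $n$, $\sigma$ is rational and $L_S\ge-(K-n+1)w$. For $n=K$, this follows from Lemma \ref{lem end}.

Let $h$ have level $n<K$. By (\ref{wrec}), (\ref{LS}) and the induction hypothesis,
\[
L_S(h)\ge-w+\beta'\eta y-\delta(K-n)(w+\beta'\lambda y)\ge-(K-n+1)w,
\]
where we used $\delta\lambda K\le\eta$.

Assume that $\sigma$ is not rational at $h$. Then $L_R(h)>L_S(h)$ and $\sigma(h)=\bar\alpha(h)<1$. This implies $w<2\omega_n$ and $w'/\sigma(h)\le\omega_n$. It follows that
\[
w(hR)=w'/\sigma(h)+\lambda y\le2\omega_n,\qquad w'(hR)=xw\le2\omega_n.
\]
Also, $w(hRS)=0$ and $w'(hRS)=w(hR)$. Since $2\omega_n=2q\omega_{n+1}\le\omega_{n+1}$, (\ref{cap}) gives $\sigma(hR)\le2q$ and $\sigma(hRS)\le2q$.

By (\ref{crude}), from level $N$ on all indices are at most $\ell^*/(1-\delta)=1/\xi\le1/\lambda$. Since $L_S(hRS)=0$, we get $L(hRS)\le2q/\lambda$. Using $(1+\eta)y\le\sqrt x$ in (\ref{LR}),
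\[
L_R(h)\le-\epsilon+2q\left(1+\frac1\lambda\right)+\frac{2q}\lambda\le-\frac\epsilon2.
\]
But $L_S(h)\ge-2K\omega_n\ge-\epsilon/4$, a contradiction. Thus $\sigma$ is a reasonable SE.

\paragraph{The number of experiments.} Experiment number $N+1$ can take place only at $h^N$ or at $h^NS$. At both histories the cap is at most $(w+w')(h^N)/\omega_N\le y_NZ^N/\omega_N$. By (\ref{EZ}),
\[
\prob(\Ne>N)\le2\ell_0/\omega_N,
\]
which tends to 0 as $\delta\to1$. In addition, $\Ne\ge N$ almost surely, by \cite[Theorem 1]{RSV}. Since $N^{**}$ is bounded, Theorem \ref{th tail} gives a summable bound on $\prob(\Ne>n)$ that does not depend on $\delta$. By dominated convergence, $\E[\Ne]\to N$. This proves (c).

\section{Proof of Theorem \ref{th short}}

Set $K=\hN$ and condition on $h^K$. As before, $\Ne=K+\tau$, and $\tau$ is finite by Theorem \ref{th tail}. For each player, let $k_i$ count his experiments after $h^K$, and set $\widetilde M_i=x^{k_i}(1+z_i)$. This is a constant multiple of $M_i$. It is therefore a supermartingale, and it does not decrease when $R$ is played.

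Suppose that $\tau\ge2$, and let $j$ be the player who is not active at $h=h^KR^{\tau-2}$. Lemma \ref{lem inc}(ii) applies at $h$, so $\mu z_j(h)\ge x^{-(\tau-2)}-1$. Since $k_j\le(\tau-1)/2$ at $h$,
\[
\widetilde M_j(h^KR^\tau S)\ge\widetilde M_j(h)\ge\frac{2\sqrt x}\mu\sinh\frac{(\tau-2)\Delta}2\ge\frac{\lambda\sqrt x}\mu(\tau-2).
\]
We apply optional stopping to $\widetilde M_1+\widetilde M_2$ at the first choice of $S$ after $h^K$. This gives
\[
\frac{\lambda\sqrt x}\mu\,\E\bigl[(\tau-2)^+\mid h^K\bigr]\le2+z_1(h^K)+z_2(h^K)\le2Z^K.
\]
By (\ref{EZ}), $\E[Z^K]\le x^{-\hN}\le u_0/x$. The result follows, since $\mu u_0=(1-\delta x)\ell_0$ and $\hN\le N^{**}$.

\end{document}
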